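# A short proof that convex rank tests are semigraphoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morton, Pachter, Shiu, Sturmfels and Wienand proved that the fans coarsening the braid fan are in bijection with semigraphoids. The known proofs use Tits' solution of the word problem, or its analogue for hyperplane arrangements. They then treat convexity, intersections in codimension one and intersections in higher codimension separately. We give a short self-contained proof in which one lemma about line segments yields all three. The proof also gives an explicit criterion for two vectors to lie in a common cone.

## 1. The theorem

### Definitions

We write unions of subsets and elements of $[n]$ by juxtaposition, so $Kij=K\cup\{i,j\}$. The indicator vector of $S\subseteq[n]$ is $e_S$.

A permutation is a word $\pi=\pi_1\cdots\pi_n$. Its *prefixes* are the sets $\{\pi_1,\dots,\pi_k\}$ for $0\le k\le n$. Its *chamber* is
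$$C_\pi=\{x\in\mathbb R^n: x_{\pi_1}\ge\dots\ge x_{\pi_n}\}.$$
This cone is generated by $-e_{[n]}$ and the vectors $e_P$, where $P$ is a prefix of $\pi$. The *upper sets* of a vector $x$ are the sets $\{k:x_k\ge c\}$ and $\{k:x_k>c\}$ for $c\in\mathbb R$. If $x\in C_\pi$, they are prefixes of $\pi$.

A *statement* is a symbol $(i,j\,|\,K)=(j,i\,|\,K)$ with $i\ne j$ and $K\subseteq[n]\setminus\{i,j\}$. A set $M$ of statements is a *semigraphoid* if
$$(i,l\,|\,K),\ (i,j\,|\,Kl)\in M\quad\Longrightarrow\quad (i,j\,|\,K),\ (i,l\,|\,Kj)\in M.\tag{SG}$$

A *swap* exchanges two neighbouring letters $i,j$ of a permutation, and so crosses a wall between two chambers. Its *label* is $(i,j\,|\,K)$, where $K$ is the set of letters preceding the pair. Two permutations are *$M$-equivalent* if they are joined by a sequence of swaps with labels in $M$.

A *fan* is a finite set of polyhedral cones, closed under taking faces, in which any two cones meet in a face of both. We use the standard description of faces by segments: a nonempty convex subset $F$ of a polyhedral cone $C$ is a face if and only if it contains $y$ and $z$ whenever $y,z\in C$ and the open segment $(y,z)$ meets $F$.

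A fan $\mathcal F$ is a *coarsening* of the braid fan if every chamber lies in one of its cones. It partitions the permutations according to the cone containing their chamber. This partition is called a *convex rank test*, and it is identified with $\mathcal F$. A swap is *removed* in $\mathcal F$ if its two chambers lie in one cone. Let $M_{\mathcal F}$ be the set of labels of removed swaps.

**Theorem** ([1, Theorem 3]). *The map $\mathcal F\mapsto M_{\mathcal F}$ is a bijection between convex rank tests and semigraphoids. A swap is removed exactly when its label is in $M_{\mathcal F}$, and the classes of the test are the $M_{\mathcal F}$-equivalence classes.*

### Previous proofs

The hard direction is to construct a fan from a semigraphoid. I know of two proofs.

The first is that of Morton, Pachter, Shiu, Sturmfels and Wienand [1], expanded in [2, Section 3]. It has four stages:

1. Tits' solution of the word problem [3] shows that an equivalence class contains all shortest paths between its members.
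2. It follows that the chambers of a class form a convex cone.
3. Reflecting a suitable path across a hyperplane shows that intersections of codimension one are common faces.
4. Other intersections are reduced to this case by chains of adjacent cones.

The second is due to Reading [4], who proved a far more general theorem on coarsenings of polyhedral complexes. For the braid fan his proof has four corresponding stages: Theorem 3.1, Lemma 4.1, Lemma 4.2 and Theorem 1.2 of [4].

### What is new

The proof below replaces these stages by an invariant of swaps (Lemma 2) and a statement about segments (Lemma 3). It needs no theorem on reduced words or paths, and no reduction to codimension one. It uses only (SG) and basic facts about polyhedral cones. The converse direction, which [1] leaves to the reader, is also proved in full. The argument is specific to the braid fan and does not recover Reading's general theorem.

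Two ingredients are borrowed. The description (1) of independence between sets is due to Matúš [5]. Lemma 1 is the known contraction rule for it (see [6, Section 2.2]), which we reprove. Lemma 2 is modelled on the classical fact that two sets tight at one vertex of a submodular base polytope form a modular pair; see [7], and [8] for the link with rank tests. A general semigraphoid does not come from a submodular function, so we derive Lemma 2 directly from (SG).

## 2. From a semigraphoid to a fan

Fix a semigraphoid $M$. For $S,T\subseteq[n]$, write $S\bowtie T$ if
$$(i,j\,|\,L)\in M\quad\text{whenever}\quad i\in S\setminus T,\quad j\in T\setminus S,\quad S\cap T\subseteq L\subseteq (S\cup T)\setminus\{i,j\}.\tag{1}$$
This relation is symmetric, and it holds vacuously when $S$ and $T$ are nested.

For pairwise disjoint, possibly empty sets $X,Y,Z$, we also write $X\perp Y\mid Z$ for $XZ\bowtie YZ$. This property persists when $X$ is shrunk. Note that $i\perp j\mid K$ just means $(i,j\,|\,K)\in M$.

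**Lemma 1.** *If $X\perp Y\mid Z$ and $X\perp W\mid YZ$, then $X\perp YW\mid Z$.*

*Proof.* Fix $i\in X$ and a set $L$ with $Z\subseteq L\subseteq XZ\setminus\{i\}$. Call an ordering $j_1,\dots,j_m$ of $YW$ *good* if
$$(i,j_r\,|\,Lj_1\cdots j_{r-1})\in M\quad\text{for all } r.$$
By the hypotheses, an ordering that lists $Y$ before $W$ is good. By (SG), exchanging two neighbours in a good ordering leaves it good. Hence every ordering is good. As $i$, $L$ and the ordering vary, we obtain all the required statements. ∎

**Lemma 2.** *If $S$ and $T$ are prefixes of $M$-equivalent permutations, then $S\bowtie T$.*

*Proof.* Fix $S$, and consider the following property of a permutation: $S\bowtie P$ for each of its prefixes $P$. A permutation having $S$ as a prefix has this property. So it suffices to show that the property survives a swap $\cdots ab\cdots\to\cdots ba\cdots$ with label $(a,b\,|\,K)\in M$.

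The only new prefix is $Kb$. We know $S\bowtie K$ and $S\bowtie Kab$, and we need $S\bowtie Kb$.

If $b\in S$, every statement that (1) requires for $S\bowtie Kb$ is already required for $S\bowtie K$. If $a\notin S$, every such statement is already required for $S\bowtie Kab$.

Suppose then that $a\in S$ and $b\notin S$. Put $X=S\setminus Ka$, $Y=K\setminus S$ and $Z=S\cap K$. The three facts $S\bowtie K$, $(a,b\,|\,K)\in M$ and $S\bowtie Kab$ read
$$Xa\perp Y\mid Z,\qquad a\perp b\mid YZ,\qquad Yb\perp X\mid aZ.$$
The first gives $a\perp Y\mid Z$. With the second, Lemma 1 gives $a\perp Yb\mid Z$, that is, $Yb\perp a\mid Z$. With the third, Lemma 1 gives $Yb\perp Xa\mid Z$. This is $S\bowtie Kb$. ∎

A *region* is the union of the chambers in one $M$-equivalence class. Regions are closed and cover $\mathbb R^n$. Call two vectors $y,z$ *compatible* if $S\bowtie T$ for every upper set $S$ of $y$ and every upper set $T$ of $z$. Lemma 2 shows that
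$$\text{any two points of a region are compatible.}\tag{2}$$

**Lemma 3.** *If $y$ and $z$ are compatible, then any region $R$ that meets the open segment $(y,z)$ contains the closed segment $[y,z]$.*

*Proof.* Since $R$ is closed and $(y,z)$ is connected, it suffices to show that $R\cap(y,z)$ is open in $(y,z)$. Let $p\in(y,z)$ lie in a chamber $C_\pi$ of $R$. Let $q\in(y,z)$ be so close to $p$ that $p_k>p_l$ implies $q_k>q_l$ for all $k,l$. We show that $q\in R$.

Starting from $\pi$, repeatedly swap two neighbours whose $q$-values are in strictly increasing order. This ends at a permutation whose chamber contains $q$. By the choice of $q$, each swap exchanges letters with equal $p$-values, so every chamber along the way contains $p$. It remains to check that the label $(i,j\,|\,K)$ of each swap is in $M$.

The function $x_i-x_j$ vanishes at $p$ but not at $q$, so it has strictly opposite signs at $y$ and $z$. Name the two letters so that $y_i>y_j$ and $z_i<z_j$, and put
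$$S=\{k:y_k\ge y_i\},\qquad T=\{k:z_k>z_i\}.$$
Then $i\in S\setminus T$ and $j\in T\setminus S$. Since $p\in(y,z)$, we have:

- if $k\in S\cap T$, then $p_k>p_i$, so $k\in K$;
- if $k\notin S\cup T$, then $p_k<p_i$, so $k\notin K$.

Thus $S\cap T\subseteq K\subseteq S\cup T$, and $S\bowtie T$ gives $(i,j\,|\,K)\in M$. ∎

**Proposition 4.** *The regions and their faces form a coarsening $\mathcal F$ with $M_{\mathcal F}=M$.*

*Proof.* Let $R$ be a region, let $z\in R$, and let $y$ be an interior point of a chamber of $R$. Then $R$ meets $(y,z)$, so $[y,z]\subseteq R$ by (2) and Lemma 3. Such points $y$ are dense in the closed set $R$, so $R$ is convex. It is therefore the polyhedral cone generated by the generators of its chambers.

Let $F$ and $F'$ be faces of regions $R$ and $R'$. Suppose that $y,z\in F$ and that $(y,z)$ meets $F'$. By (2) and Lemma 3 we have $y,z\in R'$. Hence $y,z\in F'$, because $F'$ is a face of $R'$. So $F\cap F'$ is a face of $F$, and by symmetry of $F'$. Thus $\mathcal F$ is a fan, and every chamber lies in one of its cones.

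By construction $M\subseteq M_{\mathcal F}$. Conversely, if $(i,j\,|\,K)\in M_{\mathcal F}$, then $e_{Ki}$ and $e_{Kj}$ lie in one region. By (2) we get $Ki\bowtie Kj$, which means $(i,j\,|\,K)\in M$. ∎

## 3. From a fan to a semigraphoid

Now let $\mathcal F$ be any coarsening. We must show that $M_{\mathcal F}$ is a semigraphoid and determines $\mathcal F$. Let $D_\pi\in\mathcal F$ be a cone containing $C_\pi$. We use two consequences of the fan axiom.

**(A)** *If $D\in\mathcal F$ contains an interior point of $C_\pi$, then $D=D_\pi$.*

Indeed, the face $D\cap D_\pi$ of $D_\pi$ contains an interior point, so it equals $D_\pi$. It is then a full-dimensional face of $D$, so it equals $D$. In particular, $D_\pi$ is unique.

**(B)** *If $e_S$ and $e_T$ lie in a common cone $D'\in\mathcal F$, then every $D\in\mathcal F$ containing $e_{S\cap T}$ and $e_{S\cup T}$ contains $e_S$ and $e_T$.*

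Indeed, the midpoint $\frac12(e_S+e_T)=\frac12(e_{S\cap T}+e_{S\cup T})$ lies in the face $D\cap D'$ of $D'$.

**Step 1: every swap with label in $M_{\mathcal F}$ is removed.** Let $\pi$ and $\sigma$ differ by a swap with label $(i,j\,|\,K)\in M_{\mathcal F}$. Some swap with this label is removed, so $e_{Ki}$ and $e_{Kj}$ lie in a common cone. By (B), both lie in $D_\pi$. Hence $D_\pi$ contains all the generators of $C_\sigma$, and $D_\sigma=D_\pi$.

**Step 2: $M_{\mathcal F}$ satisfies (SG).** Suppose that $(i,l\,|\,K)$ and $(i,j\,|\,Kl)$ are in $M_{\mathcal F}$. Consider the permutations that list $K$ in a fixed order, then $i,j,l$ in some order, then the remaining letters in a fixed order. Name each by its three middle letters.

Step 1 gives $D_{ilj}=D_{lij}=D_{lji}$, and this cone contains $e_{Ki}$ and $e_{Kjl}$. By (B), the cone $D_{jil}$ also contains these two vectors. It therefore contains all the generators of $C_{ijl}$ and of $C_{jli}$. So the swaps $jil\to ijl$ and $jil\to jli$ are removed. Their labels are $(i,j\,|\,K)$ and $(i,l\,|\,Kj)$.

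**Step 3: if $D_\pi=D_\sigma$, then $\pi$ and $\sigma$ are $M_{\mathcal F}$-equivalent.** We induct on the number of pairs that $\pi$ and $\sigma$ order differently. If $\pi\ne\sigma$, some neighbours $i,j$ of $\pi$ appear in the opposite order in $\sigma$. Let $\pi'$ be obtained by swapping them.

Choose $x\in C_\pi$ whose only tie is $x_i=x_j$, and choose $z$ interior to $C_\sigma$. For small $\varepsilon>0$, the point $x+\varepsilon z\in D_\pi$ is interior to $C_{\pi'}$. By (A) we have $D_{\pi'}=D_\pi$. So this swap is removed, and induction applies to $\pi'$ and $\sigma$.

**Step 4: $M_{\mathcal F}$ determines $\mathcal F$.** By Steps 1 and 3, the classes of the rank test are the $M_{\mathcal F}$-equivalence classes. Thus $M_{\mathcal F}$ determines the test.

The test in turn determines the fan. The cone $D_\pi$ is the closure of its points with distinct coordinates, so by (A) it is the union of the chambers in the class of $\pi$. Any $D\in\mathcal F$ has a relative interior point in some $D_\pi$. The face $D\cap D_\pi$ of $D$ is then all of $D$, so $D$ is a face of $D_\pi$. Hence $\mathcal F$ consists of the cones $D_\pi$ and their faces.

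Step 2 shows that $\mathcal F\mapsto M_{\mathcal F}$ takes values in semigraphoids. It is injective by Step 4 and surjective by Proposition 4. Together with Steps 1 and 3, this proves the Theorem. ∎

## 4. An explicit inverse

The proof describes the fan of a semigraphoid without reference to sequences of swaps.

**Corollary 5.** *Let $\mathcal F$ be the fan of a semigraphoid $M$. Two vectors lie in a common cone of $\mathcal F$ if and only if they are compatible. In particular:*

1. *$X\perp Y\mid Z$ holds if and only if $e_{XZ}$ and $e_{YZ}$ lie in a common cone.*
2. *Permutations $\pi$ and $\sigma$ lie in the same class of the rank test if and only if $S\bowtie T$ for every prefix $S$ of $\pi$ and every prefix $T$ of $\sigma$.*

*Proof.* Vectors in a common cone are compatible by (2). Conversely, if $y$ and $z$ are compatible, then by Lemma 3 any region containing their midpoint contains both.

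For part 1, the upper sets of $e_S$ are $\emptyset$, $S$ and $[n]$. For part 2, take interior points of $C_\pi$ and $C_\sigma$, whose upper sets are exactly the prefixes, and apply (A). ∎
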